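\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Stable patterns in hyperbolic space]{Stable patterns in hyperbolic space: sharp Casten--Holland--Matano and Kishimoto--Weinberger theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study reaction--diffusion equations and monotone systems with Neumann conditions in bounded convex domains of the hyperbolic space $\Hy^n$. We prove that every stable steady state is constant as soon as the principal curvatures of the boundary are at least $1$, whatever the dimension, the nonlinearity and the size of the domain. The constant $1$ is optimal. In the hyperbolic plane, the exact threshold for domains of diameter at most $D$ is $\tanh(D/2)$. The same thresholds govern the stable segregation of two competing species.
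\end{abstract}

\keywords{Stable solutions, competition--diffusion system, hyperbolic space, horoconvexity, Killing fields.}
\subjclass[2020]{35B35, 35B36, 35K57, 58J32, 92D25.}
\maketitle

\section{Introduction}

We determine how convex a bounded domain $\Omega$ of the hyperbolic space $\Hy^n$, $n\geq2$, has to be in order to rule out stable non-constant steady states of
\begin{equation}\label{eq:main}
\begin{cases}
\partial_t u-A\Delta u=f(u)&\text{in }\Omega,\\
\partial_\nu u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Hy^n$ has curvature $-1$, $\nu$ is the outer unit normal, $u=(u_1,\dots,u_m)$, $A=\operatorname{diag}(d_1,\dots,d_m)$ with $d_i>0$, and $f\in\mathscr C^2(\R^m,\R^m)$. The two main examples are the scalar equation, $m=1$, and the competition--diffusion system with positive constant coefficients
\begin{equation}\label{eq:LV}
\begin{cases}
\partial_t u_1-d_1\Delta u_1=u_1(a_1-b_{11}u_1-b_{12}u_2),\\
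\partial_t u_2-d_2\Delta u_2=u_2(a_2-b_{21}u_1-b_{22}u_2).
\end{cases}
\end{equation}

In the Euclidean space, convexity is enough. This is the theorem of Casten--Holland \cite{CH} and Matano \cite{Ma} for the scalar equation, and of Kishimoto--Weinberger \cite{KW} for cooperative systems and for \eqref{eq:LV}. Dumbbell-shaped domains, by contrast, can carry stable non-constant states \cite{Ma,MM}. Jimbo \cite{Ji} extended the scalar theorem to manifolds with convex boundary and nonnegative Ricci curvature; see also \cite{BPT,BMMP,NG}.

These extensions rely on the sign of the Ricci term in Bochner's formula. To our knowledge, it has remained open which convexity assumption should take over in negative curvature, even in the model space $\Hy^n$. We first fix the terminology.

\subsection{Notions of stability and convexity}

Inequalities between vectors are componentwise, and $y\ll z$ means $y_i<z_i$ for all $i$. A steady state $u$ of \eqref{eq:main} is \emph{cooperative} if, at every $x\in\overline\Omega$, the matrix $f'(u(x))$ is irreducible with nonnegative off-diagonal entries. No condition is imposed when $m=1$. For such a state, the Krein--Rutman theorem (see \cite[Chapter 7]{Sm}) provides a principal eigenpair $(\lambda_1,\psi)$ of the linearized operator $\mathscr L=A\Delta+f'(u)$:
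\begin{equation}\label{eq:eig}
-\mathscr L\psi=\lambda_1\psi\ \text{ in }\Omega,\qquad\partial_\nu\psi=0\ \text{ on }\partial\Omega,\qquad\psi\gg0\ \text{ on }\overline\Omega.
\end{equation}
We call $u$ \emph{stable} if $\lambda_1\geq0$ and \emph{linearly unstable} otherwise. A \emph{pattern} is a stable, non-constant, cooperative steady state. These notions apply to positive steady states of \eqref{eq:LV} through the unknowns $(u_1,1-u_2)$.

The second fundamental form of $\partial\Omega$ is $\II(\tau,\tau')=\langle\nabla_\tau\nu,\tau'\rangle$. Given $\kappa\in[0,1]$, we say that $\Omega$ is \emph{$\kappa$-convex} if it is a bounded, geodesically convex domain with smooth boundary and $\II(\tau,\tau)\geq\kappa$ for all unit tangent vectors $\tau$. Horospheres have principal curvatures $1$, and $1$-convex domains are called \emph{horoconvex}. Balls of every radius are horoconvex.

\subsection{Main results}

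We begin with nonexistence.

\begin{thm}\label{thm:horo}
Let $n\geq2$ and let $\Omega\subset\Hy^n$ be horoconvex. Then, for all $m$, $A$ and $f$, problem \eqref{eq:main} has no pattern.
\end{thm}

In the plane, the assumption can be relaxed according to the size of the domain.

\begin{thm}\label{thm:plane}
Let $\Omega\subset\Hy^2$ be $\kappa$-convex with $\kappa=\tanh\left(\frac12\diam\Omega\right)$. Then, for all $m$, $A$ and $f$, problem \eqref{eq:main} has no pattern.
\end{thm}

Both theorems are proved by the maximum principle, after differentiating the solution along a well-chosen Killing field.

A nonnegative steady state of \eqref{eq:LV} is either positive on $\overline\Omega$ or has a component that vanishes identically. In the latter case the other component solves a logistic equation and is constant. This gives the following consequence.

\begin{cor}
In the domains of Theorems \ref{thm:horo} and \ref{thm:plane}, every non-constant nonnegative steady state of \eqref{eq:LV} with Neumann conditions is linearly unstable.
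\end{cor}

Neither threshold can be lowered. We show this for the Allen--Cahn equation
\begin{equation}\label{eq:AC}
\partial_tu-\eps^2\Delta u=u(1-u)(2u-1)
\end{equation}
and for two identical strong competitors,
\begin{equation}\label{eq:sym}
\begin{cases}
\partial_t u_1-\eps^2\Delta u_1=u_1(1-u_1-ku_2),\\
\partial_t u_2-\eps^2\Delta u_2=u_2(1-u_2-ku_1),
\end{cases}\qquad k>1,
\end{equation}
always with Neumann conditions.

\begin{thm}\label{thm:sharp}
Let $n\geq2$, $D>0$ and $0\leq\kappa<\tanh(D/2)$. There is a $\kappa$-convex domain $\Omega\subset\Hy^n$ with $\diam\Omega<D$ in which \eqref{eq:AC} has a pattern for all small $\eps>0$. In the same domain, for every $k>1$, system \eqref{eq:sym} has a positive pattern for all small $\eps>0$.
\end{thm}

The constant $1$ is optimal even for a single fixed equation.

\begin{thm}\label{thm:fixed}
Let $n\geq2$, $\eps>0$ and $0\leq\kappa<1$. Then \eqref{eq:AC} has a pattern in some $\kappa$-convex domain of $\Hy^n$.
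\end{thm}

In summary, $\kappa$-convexity excludes patterns in $\Hy^n$ if and only if $\kappa=1$. Among domains of $\Hy^2$ with diameter at most $D$, it does so if and only if $\kappa\geq\tanh(D/2)$.

\subsection{Discussion and comparison with earlier results}

The classical proof tests stability with $|\nabla u|$. For the scalar equation in $\Hy^n$ with $d_1=1$, Bochner's formula bounds the resulting quadratic form from above by
\[
(n-1)\int_\Omega|\nabla u|^2-\int_{\partial\Omega}\II(\nabla u,\nabla u).
\]
For a thin layer along a diameter of a disc of radius $R$, these two integrals are roughly in the ratio $R:\coth R$. Thus the bound is inconclusive already in large discs.

Earlier work without the assumption of nonnegative Ricci curvature treats surfaces of revolution and spherically symmetric manifolds \cite{BPT,BMMP}, or constructs patterns near a closed geodesic \cite{NG}. Nordmann \cite{No} relaxed convexity in the Euclidean space, at the price of a condition involving the nonlinearity. Theorems \ref{thm:horo} and \ref{thm:plane} need neither symmetry nor any bound on $f$.

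Horoconvexity is already known to matter for Dirichlet problems. Convex domains of $\Hy^n$ with a given diameter can have an arbitrarily small fundamental gap \cite{BCN}. In horoconvex domains of $\Hy^2$, on the other hand, Grossi and Provenzano \cite{GP} proved uniqueness of the critical point of positive semi-stable solutions, and Dai, Ennis, Nguyen and Wei \cite{DENW} proved log-concavity of the first eigenfunction. Both papers differentiate the solution along Killing fields, in the line of Cabr\'e--Chanillo \cite{CC}. We use the same device. We combine it with Hopf's lemma at a boundary maximum of the gradient, an argument that appears in Payne's work on Steklov eigenvalues \cite{Pa}. The new point is the choice of a Killing field whose length is maximal at that very point.

The domains of Theorem \ref{thm:sharp} are $\mathscr C^1$-close to balls and recall the Euclidean examples of Kohn--Sternberg \cite{KS}. Our barriers are modelled on those of Fife--McLeod \cite{FM}. Theorem \ref{thm:fixed} follows Matano's dumbbell idea \cite{Ma}, which applies because a hyperbolic dumbbell can be $\kappa$-convex.

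Two questions are not settled here. For $n\geq3$ and a prescribed diameter $D$, we only know that the threshold lies in $[\tanh(D/2),1]$. We also do not treat general manifolds with curvature bounded below by $-1$, since our proof uses the isometries of $\Hy^n$.

\subsection{What about time-periodic reactions?}

Theorems \ref{thm:horo} and \ref{thm:plane} extend to smooth reactions $f(t,u)$ that are periodic in $t$: stable cooperative periodic solutions do not depend on $x$. This is the hyperbolic version of a theorem of Hess \cite{He}. The changes needed are listed after Proposition \ref{prop:crit}.

\subsection{Organization of the paper}

Section 2 contains a nonexistence criterion and the construction of the Killing fields that it requires, which together give Theorems \ref{thm:horo} and \ref{thm:plane}. Section 3 is devoted to Theorems \ref{thm:sharp} and \ref{thm:fixed}.

\section{Nonexistence of patterns}

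We first reduce the problem to a property of the domain alone, and then verify that property.

\subsection{A criterion in terms of Killing fields}

The maximum principle will be used in the following form.

\begin{lem}\label{lem:smp}
Let $C$ be a continuous matrix field on $\overline\Omega$ with nonnegative off-diagonal entries, and let $w\in\mathscr C^2(\overline\Omega,\R^m)$ satisfy $w\geq0$ and $A\Delta w+Cw\leq0$. Assume that $w_i(p)=0$, where either $p\in\Omega$, or $p\in\partial\Omega$ and $\partial_\nu w_i(p)\geq0$. Then $w_i\equiv0$.
\end{lem}

\begin{proof}
We have $d_i\Delta w_i-|C_{ii}|w_i\leq0$, so the scalar strong maximum principle and Hopf's lemma apply \cite{PW}.
\end{proof}

Steady states belong to $\mathscr C^3(\overline\Omega)$ by elliptic regularity. A Killing field $Y$ commutes with $\Delta$. Hence $Yu=(\langle Y,\nabla u_i\rangle)_i$ satisfies $\mathscr L(Yu)=0$, although in general it does not satisfy the Neumann condition. Stability controls it by its boundary values.

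\begin{lem}\label{lem:bdry}
Let $u$ be a stable cooperative steady state, $Y$ a Killing field and $M\geq0$. If $Yu\leq M\psi$ on $\partial\Omega$, then $Yu\leq M\psi$ on $\overline\Omega$.
\end{lem}

\begin{proof}
Otherwise $M'=\max_i\max_{\overline\Omega}(Yu_i/\psi_i)$ exceeds $M$ and is attained, for some $i$, at an interior point. The function $w=M'\psi-Yu$ is nonnegative and $\mathscr Lw=-M'\lambda_1\psi\leq0$. Lemma \ref{lem:smp} gives $w_i\equiv0$, whereas $w_i>0$ on $\partial\Omega$.
\end{proof}

\begin{prop}\label{prop:crit}
Assume that for every $p\in\partial\Omega$ and every unit vector $\tau\in T_p\partial\Omega$ there is a Killing field $Y$ such that
\begin{equation}\label{eq:K}
Y(p)=\tau,\qquad\langle\nabla_\nu Y(p),\tau\rangle\leq\II(\tau,\tau),\qquad|Y|\leq1\ \text{ on }\partial\Omega.
\end{equation}
Then \eqref{eq:main} has no pattern.
\end{prop}

\begin{proof}
Let $u$ be a stable cooperative steady state and set
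\[
M=\max_{1\leq j\leq m}\ \max_{\partial\Omega}\frac{|\nabla u_j|}{\psi_j}.
\]
Suppose that $M>0$, and let it be attained for the index $i$ at $p\in\partial\Omega$. By the Neumann condition, $\tau=\nabla u_i(p)/|\nabla u_i(p)|$ is tangent to $\partial\Omega$. Take $Y$ as in \eqref{eq:K} and put $w=M\psi-Yu$.

Since $|Y|\leq1$ on $\partial\Omega$, we have $w\geq0$ there, hence on $\overline\Omega$ by Lemma \ref{lem:bdry}. Moreover $\mathscr Lw\leq0$ and $w_i(p)=0$. Differentiating $\langle\nabla u_i,\nu\rangle=0$ in the direction $\tau$ gives $\nabla^2u_i(\tau,\nu)=-\II(\tau,\nabla u_i)$. Therefore, at $p$,
\[
\partial_\nu w_i=-\nabla^2u_i(\nu,Y)-\langle\nabla_\nu Y,\nabla u_i\rangle
=|\nabla u_i|\bigl(\II(\tau,\tau)-\langle\nabla_\nu Y,\tau\rangle\bigr)\geq0.
\]
By Lemma \ref{lem:smp}, $w_i\equiv0$, so that $Yu_i=M\psi_i>0$ on all of $\overline\Omega$. But $\nabla u_i$ vanishes at a maximum point of $u_i$ on $\overline\Omega$; if this point lies on the boundary, this follows from the Neumann condition. We have reached a contradiction.

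Hence $M=0$, that is, $\nabla u=0$ on $\partial\Omega$. For any Killing field $Z$, Lemma \ref{lem:bdry} applied to $\pm Z$ now gives $Zu\equiv0$. Killing fields span every tangent space of $\Hy^n$, so $u$ is constant.
\end{proof}

\begin{rem*}
If $f$ and $u$ are $T$-periodic in time, replace \eqref{eq:eig} by $\partial_t\psi-\mathscr L\psi=\lambda_1\psi$, with $\psi\gg0$ a $T$-periodic function satisfying the Neumann condition, and take all maxima over $t$ as well. In Lemma \ref{lem:smp}, the parabolic strong maximum principle and Hopf's lemma give $w_i=0$ at all earlier times, hence at all times by periodicity. The rest of the proof is unchanged.
\end{rem*}

\subsection{Construction of the Killing fields}

From now on we work in the hyperboloid model
\[
\Hy^n=\{x\in\R^{1+n}:\langle x,x\rangle=-1,\ x_0>0\},\qquad\langle x,y\rangle=-x_0y_0+\sum_{j\geq1}x_jy_j.
\]
The metric $g$ is the restriction of $\langle\cdot,\cdot\rangle$, and the Killing fields are the restrictions of the linear maps that are skew-symmetric for $\langle\cdot,\cdot\rangle$. The geodesic issued from $p$ with unit velocity $e$ is $t\mapsto(\cosh t)p+(\sinh t)e$.

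The upper bound in the next lemma is a version of Blaschke's rolling theorem (see \cite{Dr} and its references). We include a short proof.

\begin{lem}\label{lem:roll}
Let $\Omega$ be $\kappa$-convex with $\tanh\left(\frac12\diam\Omega\right)\leq\kappa\leq1$. Then
\[
\bigl|\langle x,\nu(p)-\kappa p\rangle\bigr|\leq\kappa\qquad\text{for all }p\in\partial\Omega,\ x\in\overline\Omega.
\]
\end{lem}

\begin{proof}
Fix $x\in\overline\Omega$ and $\kappa'\in(0,\kappa)$, and let $p_*$ maximize $h(p)=\langle x,\nu(p)-\kappa'p\rangle$ on $\partial\Omega$. Then $\langle x,\nabla_\tau\nu-\kappa'\tau\rangle=0$ for all $\tau\in T_{p_*}\partial\Omega$. Since $\II>\kappa'$, the map $\tau\mapsto\nabla_\tau\nu-\kappa'\tau$ is an automorphism of $T_{p_*}\partial\Omega$. Thus $x$ is orthogonal to this space, and
\[
x=(\cosh t)p_*-(\sinh t)\nu(p_*)
\]
for some $t$, which is nonnegative by convexity. Consequently $\max h=\kappa'\cosh t-\sinh t\leq\kappa'$. Letting $\kappa'\to\kappa$ proves the upper bound.

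For the lower bound, write $x=(\cosh\rho)p+(\sinh\rho)e$, where $\rho$ is the distance from $p$ to $x$. Since $\kappa\geq\tanh(\rho/2)=\sinh\rho/(1+\cosh\rho)$, we get
\[
\langle x,\nu(p)-\kappa p\rangle\geq\kappa\cosh\rho-\sinh\rho\geq-\kappa.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:horo} and \ref{thm:plane}]
Take $\kappa=1$ in the first case and $\kappa=\tanh(\frac12\diam\Omega)$ in the second. Fix $p\in\partial\Omega$ and a unit vector $\tau\in T_p\partial\Omega$, write $\nu=\nu(p)$, and define
\[
Y(x)=\langle x,b\rangle\tau-\langle x,\tau\rangle b,\qquad b=\kappa\nu-p.
\]
This linear map is skew-symmetric, so $Y$ is a Killing field. From $\langle p,b\rangle=1$ and $\langle\nu,b\rangle=\kappa$ we obtain $Y(p)=\tau$ and $\nabla_\nu Y(p)=\kappa\tau$. The first two conditions of \eqref{eq:K} follow.

For the third, decompose $x\in\overline\Omega$ as $x=\alpha p+\beta\nu+\gamma\tau+x^\perp$, with $x^\perp$ orthogonal to $p$, $\nu$ and $\tau$. Then $\alpha^2-\beta^2-\gamma^2=1+|x^\perp|^2$. Since $\langle b,\tau\rangle=0$ and $\langle b,b\rangle=\kappa^2-1$,
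\begin{align*}
|Y(x)|^2&=(\alpha+\kappa\beta)^2-(1-\kappa^2)\gamma^2\\
&=(\beta+\kappa\alpha)^2+(1-\kappa^2)\bigl(1+|x^\perp|^2\bigr).
\end{align*}
Now $\beta+\kappa\alpha=\langle x,\nu-\kappa p\rangle$, so Lemma \ref{lem:roll} yields
\[
|Y(x)|^2\leq1+(1-\kappa^2)|x^\perp|^2.
\]
The last term vanishes if $\kappa=1$, and also if $n=2$, because then $x^\perp=0$. Proposition \ref{prop:crit} applies in both cases.
\end{proof}

\begin{rem*}
For $\kappa=1$ the construction is easy to picture in the upper half-space model. Place $p$ at height $1$ with $\nu$ pointing downwards. Then $\Omega$ lies above height $1$, and $Y$ is the horizontal translation in the direction $\tau$, whose length is the inverse of the height.
\end{rem*}

\section{Existence of patterns below the thresholds}

The proof of Theorem \ref{thm:sharp} has three steps. We isolate the properties shared by \eqref{eq:AC} and \eqref{eq:sym}, we flatten a ball along its equator, and we trap a transition layer near the equatorial hyperplane. Theorem \ref{thm:fixed} is proved last, by minimization.

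\subsection{Balanced bistable systems}

Write $\mathbf 0$ and $\mathbf 1$ for the vectors with all entries equal to $0$ and $1$. We consider \eqref{eq:main} with $A=\eps^2I$ under the following assumptions.
\begin{enumerate}
\item[(B1)] For $i\neq j$, $\partial_jf_i(z)\geq0$ whenever $z_i\in[0,1]$, with strict inequality if $z_i\in(0,1)$.
\item[(B2)] $f(\mathbf 0)=f(\mathbf 1)=\mathbf 0$, and there are $q_\pm\gg0$ with $f'(\mathbf 0)q_-\ll0$ and $f'(\mathbf 1)q_+\ll0$.
\item[(B3)] The equation $\Phi''+f(\Phi)=0$ has a solution on $\R$ with $\Phi'\gg0$, such that $(\Phi,\Phi')$ converges exponentially to $(\mathbf 0,\mathbf 0)$ at $-\infty$ and to $(\mathbf 1,\mathbf 0)$ at $+\infty$.
\end{enumerate}

Equation \eqref{eq:AC} satisfies them with $q_\pm=1$ and $\Phi(\zeta)=1/(1+e^{-\zeta})$. In the unknowns $z=(u_1,1-u_2)$, system \eqref{eq:sym} corresponds to
\[
f(z)=\bigl(z_1(1-k-z_1+kz_2),\ (1-z_2)(kz_1-z_2)\bigr).
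\]
Then (B1) holds, and so does (B2) with $q_-=(1,2k)$ and $q_+=(2k,1)$. By Kan-on \cite{Ka}, the one-dimensional bistable competition system has a strictly monotone travelling front joining its two stable states, and the speed of this front is unique. Exchanging the species and reflecting space reverses the speed, which is therefore zero. The convergence is exponential because the two limits are hyperbolic rest points of the profile equation. This gives (B3).

By (B1) and (B2), the box $[0,1]^m$ is invariant under \eqref{eq:main}. Furthermore, for $z\in[0,1]^m$ and any $y\in\R^m$,
\begin{equation}\label{eq:coop}
f(z)-f(y)=C(z,y)(z-y),
\end{equation}
where $C$ is continuous and has nonnegative off-diagonal entries. To obtain the $i$-th row, first move $y_i$ to $z_i$, and then move the other coordinates along a segment. The parabolic comparison principle \cite{PW,Sm} thus holds between a solution with values in the box and any classical sub- or supersolution, even one that leaves the box.

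\subsection{Construction of the domain}

For $b,b'\in\R^{1+n}$, the functions $\ell_b=\langle\cdot,b\rangle$ satisfy on $\Hy^n$
\begin{equation}\label{eq:lin}
\nabla^2\ell_b=\ell_b\,g,\qquad\langle\nabla\ell_b,\nabla\ell_{b'}\rangle=\langle b,b'\rangle+\ell_b\ell_{b'}.
\end{equation}
For $a\in\R$, define $s_a$ by
\[
\sinh s_a=x_1\cosh a-x_0\sinh a.
\]
It is the signed distance to a hyperplane. By \eqref{eq:lin},
\begin{equation}\label{eq:dist}
|\nabla s_a|=1,\qquad\Delta s_a=(n-1)\tanh s_a.
\end{equation}

\begin{lem}\label{lem:domain}
Let $0\leq\kappa<\tanh(D/2)$. There exist $a,\sigma>0$ and a $\kappa$-convex domain $\Omega$, invariant under $x_1\mapsto-x_1$ and with $\diam\Omega<D$, such that $\Omega$ meets $\{s_a>3\sigma\}$ and
\begin{equation}\label{eq:angle}
\partial_\nu s_a<0\qquad\text{on }\partial\Omega\cap\{0\leq s_a\leq3\sigma\}.
\end{equation}
\end{lem}

\begin{proof}
Choose $R<D/2$ and $\kappa'$ with $\kappa<\kappa'<\tanh R$, and set $c=\cosh R-\kappa'\sinh R$. Then
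\begin{equation}\label{eq:c}
c\cosh R>\cosh^2R-\sinh^2R=1.
\end{equation}
Let $\chi(t)=c(1-e^{-t^2/2})$ and, for small $\delta>0$,
\[
G=x_0-\delta^2\chi(x_1/\delta),\qquad\Omega=\{G<\cosh R\}.
\]
The set $\Omega$ lies between the concentric balls $\{x_0<\cosh R\}$ and $\{x_0<\cosh R+c\delta^2\}$. In the shell between them, $\nabla G=\nabla x_0+O(\delta)$. Hence $\partial\Omega$ is a smooth radial graph, $|\nabla G|=\sinh R+O(\delta)$ on it, and $\diam\Omega<D$.

By \eqref{eq:lin},
\[
\nabla^2G=\bigl(x_0-\delta x_1\chi'(x_1/\delta)\bigr)g-\chi''(x_1/\delta)\,dx_1\otimes dx_1.
\]
We have $\chi''\leq c$ everywhere, $\chi''\leq0$ outside $[-1,1]$, and $|\nabla x_1|^2=1+x_1^2$. For unit tangent vectors $\tau$ it follows that
\[
\II(\tau,\tau)=\frac{\nabla^2G(\tau,\tau)}{|\nabla G|}\geq\frac{\cosh R-c}{\sinh R}+O(\delta)=\kappa'+O(\delta).
\]
We fix $\delta$ so small that this exceeds $\kappa$. In the Klein model, $\Omega$ is then a connected and locally convex Euclidean domain, so it is convex. Thus $\Omega$ is $\kappa$-convex.

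On $\{s_a=0\}$ we have $x_1=x_0\tanh a$, and \eqref{eq:lin} gives $\langle\nabla s_a,\nabla x_0\rangle=\sinh a$ and $\langle\nabla s_a,\nabla x_1\rangle=\cosh a$. Therefore
\[
\langle\nabla s_a,\nabla G\rangle=\sinh a\,\Bigl(1-c\,x_0\,e^{-x_1^2/(2\delta^2)}\Bigr)\qquad\text{on }\{s_a=0\}.
\]
On $\partial\Omega\cap\{s_a=0\}$ we have $x_0\geq\cosh R$, and $x_1\to0$ uniformly as $a\to0$. By \eqref{eq:c}, we can fix $a\in(0,R)$ such that $\partial_\nu s_a<0$ on this set. By compactness, \eqref{eq:angle} holds for some $\sigma>0$ with $a+3\sigma<R$. Finally, for $a+3\sigma<t<R$, the point $(\cosh t,\sinh t,0,\dots,0)$ belongs to $\Omega$ and satisfies $s_a=t-a>3\sigma$.
\end{proof}

\subsection{Construction of the pattern}

Let $\Omega$, $a$ and $\sigma$ be given by Lemma \ref{lem:domain}. Take a smooth even cut-off $\theta$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-\sigma/2,\sigma/2]$ and to $0$ outside $(-\sigma,\sigma)$. Let $H=\mathbf 0$ on $(-\infty,0)$ and $H=\mathbf 1$ on $[0,\infty)$, and set
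\[
\Phi_\eps(\zeta)=\theta(\eps\zeta)\Phi(\zeta)+\bigl(1-\theta(\eps\zeta)\bigr)H(\zeta).
\]
This profile is smooth and nondecreasing, and it equals $H$ for $|\zeta|\geq\sigma/\eps$. By (B3), $\Phi_\eps''+f(\Phi_\eps)$ is exponentially small in $1/\eps$, uniformly on $\R$. Choose a smooth function $q\gg0$ on $\R$ with $q(\zeta)=q_\pm$ for $\pm\zeta\geq1$, and define
\[
\underline u=(\Phi_\eps-\eps^2q)\Bigl(\frac{s_a-2\sigma}{\eps}\Bigr),\qquad
\overline u=(\Phi_\eps+\eps^2q)\Bigl(\frac{s_{-a}+2\sigma}{\eps}\Bigr).
\]

\begin{lem}\label{lem:barrier}
Assume \textup{(B1)--(B3)}. For small $\eps>0$,
\[
\eps^2\Delta\underline u+f(\underline u)\gg0\gg\eps^2\Delta\overline u+f(\overline u)\ \text{ in }\overline\Omega,\qquad
\partial_\nu\underline u\leq0\leq\partial_\nu\overline u\ \text{ on }\partial\Omega.
\]
\end{lem}

\begin{proof}
Put $\Psi=\Phi_\eps-\eps^2q$ and $\zeta=(s_a-2\sigma)/\eps$. Since $q'$ is supported in $[-1,1]$, we have $\Psi'\geq0$ for small $\eps$. Moreover $\Psi'(\zeta)=0$ unless $\sigma\leq s_a\leq3\sigma$. So $\partial_\nu\underline u\leq0$ by \eqref{eq:angle}. By \eqref{eq:dist} and Taylor's formula,
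\[
\eps^2\Delta\underline u+f(\underline u)=\eps(n-1)(\tanh s_a)\Psi'(\zeta)-\eps^2\bigl(q''+f'(\Phi_\eps)q\bigr)(\zeta)+O(\eps^4).
\]
The first term on the right is nonnegative.

The value $\Phi_\eps(\zeta)$ lies between $\Phi(\zeta)$ and $H(\zeta)$. Hence (B2) provides $\zeta_0\geq1$ and $\mu>0$, independent of $\eps$, such that $q''+f'(\Phi_\eps)q\leq-\mu\mathbf 1$ for $|\zeta|\geq\zeta_0$. In that range every component of the right-hand side is at least $\mu\eps^2+O(\eps^4)$. For $|\zeta|\leq\zeta_0$, every component of the first term is bounded below by a positive multiple of $\eps$, because $\Phi'\gg0$, while the other terms are $O(\eps^2)$. This proves the claims on $\underline u$.

The reflection $x_1\mapsto-x_1$ transforms $s_a$ into $-s_{-a}$. Thus, where $-3\sigma\leq s_{-a}\leq-\sigma$, we have $\Delta s_{-a}\leq-(n-1)\tanh\sigma$ and, on the boundary, $\partial_\nu s_{-a}>0$. The computation for $\overline u$ is then the same with all signs reversed.
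\end{proof}

Theorem \ref{thm:sharp} is a special case of the next statement.

\begin{prop}
Assume \textup{(B1)--(B3)}. For small $\eps>0$, problem \eqref{eq:main} with $A=\eps^2I$ has a pattern $u$ in $\Omega$, with $\mathbf 0\ll u\ll\mathbf 1$.
\end{prop}

\begin{proof}
Let $v_0=\max(\underline u,\mathbf 0)$, componentwise. Since $s_a<s_{-a}$,
\[
v_0\leq\Phi_\eps\Bigl(\frac{s_a-2\sigma}{\eps}\Bigr)\leq\min(\overline u,\mathbf 1).
\]
The solution $v$ of \eqref{eq:main} with initial datum $v_0$ stays in $[0,1]^m$, and between $\underline u$ and $\overline u$ by Lemma \ref{lem:barrier}. In particular $v(t)\geq v_0$. By comparison, $v$ is nondecreasing in time, and by parabolic estimates it converges to a steady state $u$ with $v_0\leq u\leq\min(\overline u,\mathbf 1)$.

We have $u\geq\mathbf 1-\eps^2q_+$ on $\{s_a>3\sigma\}$ and $u\leq\eps^2q_-$ on $\{s_{-a}<-3\sigma\}$. Both sets meet $\Omega$, so no component of $u$ is constant. No component of $u-\underline u$ vanishes identically either, since $\underline u\ll0$ on $\{s_a<\sigma\}$. Using \eqref{eq:coop}, we apply Lemma \ref{lem:smp} to $u$, $\mathbf 1-u$ and $u-\underline u$, and obtain
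\[
\mathbf 0\leq v_0\ll u\ll\mathbf 1\qquad\text{on }\overline\Omega.
\]
By (B1), $u$ is cooperative.

Suppose that $\lambda_1<0$. For small $\eta>0$, the function $u-\eta\psi$ lies above $v_0$, satisfies the Neumann condition, and
\[
\eps^2\Delta(u-\eta\psi)+f(u-\eta\psi)=\eta\lambda_1\psi+O(\eta^2)\ll0.
\]
Then $v(t)\leq u-\eta\psi$ for all $t$, which contradicts $v(t)\to u$. Hence $u$ is stable.
\end{proof}

\subsection{The case of a fixed diffusion rate}

Now $\eps>0$ is arbitrary. The energy of \eqref{eq:AC} on a set $U$ is
\[
E(u,U)=\frac12\int_U\eps^2|\nabla u|^2+u^2(1-u)^2.
\]
We need to know that splitting a large ball between the two phases costs a large amount of energy.

\begin{lem}\label{lem:ball}
Let $B_L\subset\Hy^n$ be a ball of radius $L$. The infimum of $E(u,B_L)$ over functions with mean value $\frac12$ on $B_L$ tends to $+\infty$ with $L$.
\end{lem}

\begin{proof}
Otherwise there are such functions $u_L$ with bounded energy along a sequence $L\to\infty$. Below, convergence refers to the normalized volume of $B_L$. The mean of $u_L^2(1-u_L)^2$ tends to $0$. So the means of $u_L^4$ are bounded, and the distance from $u_L$ to $\{0,1\}$ tends to $0$ in measure.

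As in Modica \cite{Mo}, let $\Theta(z)=\int_0^z|t(1-t)|\,dt$ and $w=\Theta(u_L)$, so that
\[
\int_{B_L}|\nabla w|\leq\eps^{-1}E(u_L,B_L)\leq C.
\]
In polar coordinates $(\rho,\omega)\in(0,L)\times S$, with $S=\mathbb S^{n-1}$, this gives
\[
\int_0^L\sinh^{n-2}\!\rho\,\|\nabla_\omega w(\rho)\|_{L^1(S)}\,d\rho\leq C,\qquad
\int_0^L\sinh^{n-1}\!\rho\,\|\partial_\rho w(\rho)\|_{L^1(S)}\,d\rho\leq C.
\]
By the first bound and the Poincar\'e inequality on $S$, there are $\rho_L\in[L/4,L/2]$ and a constant $\gamma_L$ with $\|w(\rho_L)-\gamma_L\|_{L^1(S)}=O(1/L)$. By the second, $\|w(\rho)-\gamma_L\|_{L^1(S)}\to0$ uniformly in $\rho\in[\rho_L,L)$. The relative volume of $B_{L/2}$ tends to $0$, so $w-\gamma_L\to0$ in measure.

Since $\Theta$ is a homeomorphism of $\R$, a subsequence of $u_L$ converges in measure to the constant $0$ or to the constant $1$. By the $L^4$ bound, its mean value converges to the same constant, which is a contradiction.
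\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Write $x=(x_0,x_1,x')$ and let $\mathcal C=\{|x'|\leq x_0/2\}$. In the Klein model, $\mathcal C$ is the part of a round cylinder lying in the unit ball. It is convex and, for every $L$, it contains two balls $B_\pm\subset\{\pm x_1>1\}$ of radius $L$. Approximating their convex hull in that model, we find a smooth convex body $K\supset B_+\cup B_-$ lying within distance $1$ of $\mathcal C$.

Fix $r$ with $\tanh r>\kappa$ and let $\Omega=\{\operatorname{dist}(\cdot,K)<r\}$. This domain is smooth and convex. If $\kappa_j\geq0$ are the principal curvatures of $\partial K$, those of $\partial\Omega$ are
\[
\frac{\kappa_j+\tanh r}{1+\kappa_j\tanh r}\geq\tanh r.
\]
So $\Omega$ is $\kappa$-convex.

Each point of $\Omega\cap\{|x_1|\leq1\}$ is within distance $r+1$ of some $y\in\mathcal C$. By \eqref{eq:dist} with $a=0$, we have $|y_1|\leq\sinh(r+2)$. Since $y\in\mathcal C$, we also have $\frac34y_0^2\leq1+y_1^2$. Hence $\Omega\cap\{|x_1|\leq1\}$ lies in a bounded set independent of $L$. The function
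\[
u_*=\min\Bigl(1,\max\Bigl(0,\frac{1+x_1}2\Bigr)\Bigr)
\]
therefore satisfies $E(u_*,\Omega)\leq E_0$, with $E_0$ independent of $L$. We fix $L$ so large that the infimum in Lemma \ref{lem:ball} exceeds $E_0$.

By the direct method, $E(\cdot,\Omega)$ has a minimizer $u$ among the functions of $H^1(\Omega)\cap L^4(\Omega)$ whose mean is at least $\frac12$ on $B_+$ and at most $\frac12$ on $B_-$. Since $u_*$ is admissible, $E(u,\Omega)\leq E_0$, so both constraints hold strictly. Thus $u$ is a non-constant, unconstrained local minimizer. Testing its Euler--Lagrange equation with $\max(u-1,0)$ and $\min(u,0)$ gives $0\leq u\leq1$, and elliptic regularity shows that $u$ is a classical steady state. The second variation of $E$ at $u$ is nonnegative, which means $\lambda_1\geq0$.
\end{proof}

\end{document}
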